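\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ve{\varepsilon}
\def\pt{\partial}
\def\R{\mathbb R}
\def\cN{\mathcal N}
\def\cK{\mathcal K}
\def\vt{\vartheta}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Scattering of solitons on resonance. Connection formula and asymptotics for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with a small driving force whose frequency passes slowly through resonance. Kiselev and Glebov derived, formally and for bounded slow time, the leading term of the formula connecting the incident and scattered waves. We prove this formula, add two explicit terms to it, and describe the solution on the whole time axis. For generic data of any size, the number of solitons never changes again after the resonance, and the solution approaches the corresponding family of multisolitons at the rate $|t|^{-1/2}$. If no soliton comes to rest, the solution converges in $H^1$ to a single solution of the unforced equation.
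\end{abstract}

\noindent{\bf Introduction}

The nonlinear Schr\"odinger equation (NLSE) is integrable \cite{FT}. Its solitons correspond to the eigenvalues of the Zakharov--Shabat system, and its generic localized solutions split into solitons and decaying radiation \cite{BJM}. Under an external force the eigenvalues are no longer conserved. We consider a force with slowly varying frequency:
\begin{equation}\label{orig}
i\pt_{t_0}\Psi+\pt_{x_0}^2\Psi+|\Psi|^2\Psi=\ve^2f(\ve x_0)e^{i\ve^2t_0^2/2},\qquad0<\ve\ll1 .
\end{equation}
The frequency vanishes on the line $t_0=0$, where a local resonance occurs.

Glebov, Kiselev and Lazarev \cite{GKL} found that such a resonance can create solitons. Kiselev and Glebov \cite{KG0,KG} showed by matched expansions that the envelope $\Psi/\ve$ jumps by $(1-i)\sqrt\pi f$ across the resonance, so that the number of solitons can change. Their construction is formal and is restricted to $|\ve^2t_0|\le C$. Related expansions were later built for several resonances \cite{GK} and for parametric resonance \cite{GKT}. We know of no error estimate for the jump formula, and of no description of the solutions of (\ref{orig}) as $t_0\to\pm\infty$. The second question matters because solitons separate from radiation only in that limit.

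In this work we give both. For large times we follow the scattering data of the perturbed solution, an idea of Kaup \cite{Kaup} and of Karpman and Maslov \cite{KM}. It was made rigorous for perturbations of the defocusing NLSE in \cite{DZ,CLT}. The closest work in method is that of Antonopoulou, Chatziafratis and Kamvissis \cite{ACK} on the focusing NLSE on a half-line with a Robin boundary force $h(t)$. They combine, as we do, the unitarity of the Jost solutions with stability of the inverse transform. They assume $\int(1+t)(|h|+|h'|)\,dt<\infty$.

The force in (\ref{orig}) does not decay at all. Averaging reduces it to a term of order $t^{-2}$, which still fails a condition of that type. We handle this by estimates that are uniform in the positions of the solitons, and by controlling the reflection coefficient in a fractional Sobolev space.

The paper is organized as follows. Section 1 states the results. Section 2 treats the incident wave, and Section 3 derives the connection formula. Section 4 contains uniform bounds for the scattered wave. Section 5 gives estimates for the scattering transform, which are used in Section 6 to justify the asymptotics for all times. Section 7 contains two examples.

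\section{Statement of the problem and results}

Put $x=\ve x_0$, $t=\ve^2t_0$, $\Psi=\ve U$ and $\cN(w)=|w|^2w$. Then (\ref{orig}) becomes
\begin{equation}\label{eq}
iU_t+U_{xx}+\cN(U)=\ve^{-1}f(x)e^{i\vt},\qquad \vt=\frac{t^2}{2\ve^2}.
\end{equation}
By NLSE we mean (\ref{eq}) with $f=0$. We assume that $f$ and $U(\cdot,-1)$ belong to the Schwartz space $\mathcal S$, and that $U(\cdot,-1)$ converges in $\mathcal S$ as $\ve\to0$. No smallness is assumed. The solution is global and stays in $\mathcal S$, by the standard theory of the subcritical equation \cite{Caz}.

Throughout, $\ve$ is sufficiently small. Constants $C$ may depend on $f$ and on the family of initial data, but not on $\ve$ or on time. We write $\jb x=(1+x^2)^{1/2}$, $\|\cdot\|_p$ for the $L^p$ norm, and $\|w\|_{\Sigma^s}=\|w\|_{H^s}+\|x^sw\|_2$.

Define
$$
c=(1-i)\sqrt\pi,\qquad W=-\frac\ve t\,fe^{i\vt},\qquad
g(\tau)=-i\int_{\pm\infty}^\tau e^{iy^2/2}dy\quad(\pm\tau>0),
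$$
and let $K=2(|f|^2)'\pt_x+(|f|^2)''$. The \emph{incident wave} $u_-$ is the solution of NLSE with $u_-(-1)=U(-1)-W(-1)$. The \emph{scattered wave} $u_+$ is the solution of NLSE with $u_+(0)=\mathcal C_\ve(u_-(0))$, where
\begin{equation}\label{conn}
\boxed{\ \mathcal C_\ve(u)=u+cf-\ve\sqrt2\,\bar c\,f^2\Big(\bar u+\frac{\bar c\bar f}2\Big)+2c\,\ve^2\ln\frac1\ve\;Kf .\ }
\end{equation}
The first two terms are the formula of \cite{KG}.

\begin{theorem}\label{T1}
For every integer $s\ge1$,
$$
\|U(t)-u_\pm(t)-f\,g(t/\ve)\|_{\Sigma^s}\le\frac{C_s\,\ve^2}{\ve+|t|},\qquad0<\pm t\le1 .
$$
\end{theorem}

The error at $t=1$ is $O(\ve^2)$, which is smaller than both new terms of (\ref{conn}).

To count the solitons of a profile $w$, put $q=w/\sqrt2$ and consider the Zakharov--Shabat system
\begin{equation}\label{ZS}
\varphi_x=\big(\diag(-iz,iz)+Q\big)\varphi,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad\Im z\ge0 .
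\end{equation}
Its Jost solutions are fixed by $e^{izx}\varphi\to(1,0)^T$ as $x\to-\infty$ and $e^{-izx}\psi\to(0,1)^T$ as $x\to+\infty$. Let $a(z;w)=\det(\varphi,\psi)$. The zeros of $a$ in $\Im z>0$ are the \emph{eigenvalues}. An eigenvalue $z$ corresponds to a soliton with velocity $-4\Re z$. The profile is \emph{generic} if $a$ has no real zeros and all its zeros are simple. Generic profiles form an open dense subset of $L^1$, see \cite[Lemma 2.1]{CP}.

Let $p_\pm=\lim_{\ve\to0}u_\pm(0)$, so that $p_+=p_-+cf$. The next two theorems hold for each sign separately.

\begin{theorem}\label{T2}
{\rm(a)} We have $\sup_{t\in\R}\|U(t)\|_{H^4}\le C$ and $\lim_{t\to\pm\infty}\|U(t)\|_2=\|u_\pm(0)\|_2+O(\ve^2)$. There are functions $a_\pm$ such that, for $\Im z\ge0$ and $\pm t\ge1$,
$$
|a(z;U(t))-a_\pm(z)|\le\frac{C\ve}{|t|},\qquad|a_\pm(z)-a(z;u_\pm(0))|\le C\ve^2 .
$$

{\rm(b)} Let $p_\pm$ be generic with $N_\pm$ eigenvalues. Then $U(t)$ is generic with exactly $N_\pm$ eigenvalues for all $\pm t\ge1$. As $t\to\pm\infty$ they converge to points $z_j^\pm$ within $C\ve^2$ of the eigenvalues of $u_\pm(0)$.

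{\rm(c)} In the same case, let $\mathcal M_\pm$ be the set of pure $N_\pm$-soliton profiles with eigenvalues $z_j^\pm$, with $\mathcal M_\pm=\{0\}$ if $N_\pm=0$. Then, with a constant that may depend on $\ve$,
$$
\inf_{S\in\mathcal M_\pm}\|U(t)-S\|_\infty\le C_\ve|t|^{-1/2},\qquad\pm t\ge1 .
$$
\end{theorem}

An error $O(\ve^2)$ in the velocities can displace the solitons of $u_\pm$ by $O(1)$ in a time $\ve^{-2}$. A small adjustment of $u_\pm(0)$ removes this limitation.

\begin{theorem}\label{T3}
Let $p_\pm$ be generic.

{\rm(a)} For every $T\ge1$ there is a Schwartz solution $v_\pm^T$ of NLSE with
$$
\|v_\pm^T(0)-u_\pm(0)\|_\infty+\sup_{1\le\pm t\le T}\|(U-W-v^T_\pm)(t)\|_\infty\le C\ve^2(1+\ln T).
$$

{\rm(b)} Suppose that $\xi=\min\{1,|\Re z_1^\pm|,\dots,|\Re z^\pm_{N_\pm}|\}>0$. Then there is an $H^2$ solution $v_\pm$ of NLSE with $\|v_\pm(0)-u_\pm(0)\|_\infty\le C\ve^2\ln(1+1/\xi)$ and
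$$
\|(U-W-v_\pm)(t)\|_\infty\le C\ve^2\ln\Big(1+\frac1{\xi|t|}\Big),\qquad\pm t\ge1 .
$$
Moreover $\|U(t)-v_\pm(t)\|_{H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

Part (a) allows solitons at rest, and its error is small up to times $T=\exp(o(\ve^{-2}))$. If both $p_\pm$ are generic without purely imaginary eigenvalues, then $\xi$ is bounded below. In that case the error in (b) is $O(\ve^2/|t|)$, and the exact asymptotic states satisfy $v_+(0)=\mathcal C_\ve(v_-(0))+O(\ve^2)$ in $L^\infty$.

\section{Incident wave}

We construct one approximation that is valid both away from the resonance and inside the resonance layer. Let $\tau=t/\ve$. The function $g$ is odd, and
\begin{equation}\label{g}
ig'=e^{i\tau^2/2},\qquad g(\pm0)=\mp\frac c2,\qquad g=-\frac{e^{i\tau^2/2}}\tau+O(|\tau|^{-3})\quad(|\tau|\to\infty).
\end{equation}
Let $u=u_\pm$ for $0<\pm t\le1$, and let $\mathcal R(w)=iw_t+w_{xx}+\cN(w)-\ve^{-1}fe^{i\vt}$ be the residual. Then
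\begin{equation}\label{res0}
\mathcal R(u+fg)=f''g+\cN(u+fg)-\cN(u)=\sum_{l=1}^5A_l(x,t)g_l(\tau),
\end{equation}
where
\begin{align*}
(g_1,\dots,g_5)&=(|g|^2,\ g,\ \bar g,\ g^2,\ |g|^2g),\\
(A_1,\dots,A_5)&=(2|f|^2u,\ f''+2|u|^2f,\ u^2\bar f,\ f^2\bar u,\ |f|^2f).
\end{align*}
Put $P_l(\tau)=\int_{\pm\infty}^\tau g_l$. By (\ref{g}) and integration by parts, $P_1=-1/\tau+O(|\tau|^{-3})$ at infinity, and $P_l=O(\jb\tau^{-2})$ for $l\ge2$. Define
\begin{equation}\label{Phi}
\Phi_\pm=u+fg+R,\qquad R=i\ve\sum_lA_lP_l+2\ve^2\ln(\ve+|t|)\,Ku .
\end{equation}
A logarithmic term of this kind occurs in the incident and inner expansions of \cite{KG}. In this section and the next, all $O$-terms are measured in $\Sigma^s$. Note that
\begin{equation}\label{R}
R=O(\ve\jb\tau^{-1})=O\big(\ve^2/(\ve+|t|)\big).
\end{equation}

\begin{lemma}\label{L1}
If $U-\Phi_\pm=O(\ve^2)$ at the left end of the interval $0\le\pm t\le1$, then the same holds on the whole interval.
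\end{lemma}

\begin{proof}
Let $\mathcal Lh=ih_t+h_{xx}+2|u|^2h+u^2\bar h$. The space $\Sigma^s$ is an algebra, so (\ref{g}) and (\ref{R}) give
$$
\mathcal R(\Phi_\pm)=\sum_lA_lg_l+\mathcal LR+O(\ve\jb\tau^{-2}).
$$
The terms of $\mathcal LR$ in which $\pt_t$ falls on $P_l$ cancel the sum. The other terms with $l\ge2$ are $O(\ve\jb\tau^{-2})$. The function $P_1$ is real, and $\mathcal L(i|f|^2u)=iKu$ because $u$ solves NLSE. Hence
$$
\mathcal R(\Phi_\pm)=2i\ve\Big(P_1+\frac{\sgn\tau}{1+|\tau|}\Big)Ku+O\big(\ve\jb\tau^{-2}+\ve^2|\ln(\ve+|t|)|\big).
$$
The bracket is $O(\jb\tau^{-2})$. Therefore $\int\|\mathcal R(\Phi_\pm)\|_{\Sigma^s}dt\le C\ve^2$ over the interval.

The group $e^{it\pt_x^2}$ is bounded on $\Sigma^s$ for $|t|\le1$. Let $y=\|U-\Phi_\pm\|_{\Sigma^s}$. As long as $y\le1$, Duhamel's formula gives $y(t)\le C\ve^2+C\int^ty$, with the integral taken from the left end. Gronwall's inequality finishes the proof.
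\end{proof}

At $t=-1$ we have $fg-W=O(\ve^3)$ and $R=O(\ve^2)$. Lemma \ref{L1} and (\ref{R}) prove Theorem \ref{T1} for $t<0$.

\section{Scattering}

To prove Theorem \ref{T1} for $t>0$ it suffices to show that $\Phi_+(+0)-\Phi_-(-0)=O(\ve^2)$. Let $D=u_+(0)-u_-(0)=cf+O(\ve)$. By (\ref{Phi}),
\begin{equation}\label{jump}
\Phi_+(+0)-\Phi_-(-0)=D-cf-i\ve J+2\ve^2\ln\ve\;KD .
\end{equation}
Here $J$ is the integral of (\ref{res0}) over $\tau\in\R$, with $u$ frozen at $u_\pm(0)$ for $\pm\tau>0$.

Put $w=u_-(0)+cf/2$. Replacing $u_+(0)$ by $w+cf/2$ changes the coefficients $A_l$, and hence $J$, by $O(\ve)$. We add the integrands at $\tau$ and $-\tau$, using the oddness of $g$ and the identity
$$
\cN(w+h)+\cN(w-h)=2\cN(w)+4w|h|^2+2\bar wh^2
$$
with $h=f(g+c/2)$ and with $h=cf/2$. This gives
$$
J=4|f|^2w\int_0^\infty\big(|g|^2+\Re(\bar cg)\big)d\tau+2f^2\bar w\int_0^\infty(g^2+cg)\,d\tau+O(\ve).
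$$
These integrals can be evaluated. With $E=e^{i\tau^2/2}$ we have $g'=-iE$ and $E'=i\tau E$, so
$$
(\tau g+E)'=g,\quad\big(\tau|g|^2+2\Re(\bar gE)\big)'=|g|^2,\quad(\tau g^2+2gE)'=g^2-2iE^2 .
$$
All three primitives vanish at $+\infty$ by (\ref{g}). Since $\int_0^\infty E^2d\tau=\bar c/(2\sqrt2)$,
$$
\int_0^\infty g\,d\tau=-1,\qquad\int_0^\infty|g|^2d\tau=\Re c,\qquad\int_0^\infty g^2d\tau=c+\frac{i\bar c}{\sqrt2}.
$$
Thus the first integral in $J$ vanishes, and $J=i\sqrt2\,\bar cf^2\bar w+O(\ve)$. The right side of (\ref{jump}) equals
$$
D-cf+\ve\sqrt2\,\bar cf^2\bar w-2c\,\ve^2\ln\frac1\ve\;Kf+O(\ve^2),
$$
which is $O(\ve^2)$ by (\ref{conn}). Theorem \ref{T1} is proved.

\section{Scattered wave}

From now on $t\ge1$. For $t\le-1$ the identities are the same, and the estimates run backward from $t=-1$ with $|t|$ in place of $t$.

We remove the fast oscillations in two steps. The function $V=U-W$ solves $iV_t+V_{xx}+\cN(V)=-G$, where
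\begin{gather*}
G=\frac\ve t\big(\alpha_+e^{i\vt}+\alpha_-e^{-i\vt}\big)+G_2,\qquad G_2=2|W|^2V+W^2\bar V+\cN(W),\\
\alpha_+=if/t-f''-2f|V|^2,\qquad\alpha_-=-\bar fV^2 .
\end{gather*}
Next put
$$
Y=\frac{\ve^3}{t^2}\big(\alpha_+e^{i\vt}-\alpha_-e^{-i\vt}\big),\qquad Z=V-Y .
$$
Since $\vt_t=t/\ve^2$, the terms of order $\ve/t$ cancel, and
\begin{equation}\label{Z}
iZ_t+Z_{xx}+\cN(Z)=F,
\end{equation}
$$
F=-G_2-i\ve^3\big((t^{-2}\alpha_+)_te^{i\vt}-(t^{-2}\alpha_-)_te^{-i\vt}\big)-Y_{xx}+\cN(V-Y)-\cN(V).
$$
Substitute $V_t=i(V_{xx}+\cN(V)+G)$ in $F$. Every term of $F$ and $Y$ contains $f$, $\bar f$ or one of their derivatives as a factor. Hence, for $s\ge1$,
\begin{equation}\label{FY}
\begin{aligned}
\|\jb x^3F\|_{H^s}&\le C_s\ve^2t^{-2}(1+\|V\|_{H^{s+2}})^6,\\
\|\jb x^3Y\|_{H^s}&\le C_s\ve^3t^{-2}(1+\|V\|_{H^s})^2 .
\end{aligned}
\end{equation}
By Theorem \ref{T1}, both $V(1)$ and $Z(1)$ equal $u_+(1)+O(\ve^2)$ in $\Sigma^6$. We write $\|h\|_X=\|\jb x^3h\|_{H^2}$.

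\begin{lemma}\label{L2}
For all $t\ge1$,
\begin{gather*}
\|V\|_{H^4}+\|Z\|_{H^4}\le C,\qquad\|F\|_X\le C\ve^2t^{-2},\qquad\|Y\|_X\le C\ve^3t^{-2},\\
\|x^2Z\|_2\le Ct^2,\qquad\|xZ\|_1\le Ct^{3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
For each integer $s\ge0$, NLSE has a real conserved quantity $E_s(w)=\|\pt_x^sw\|_2^2+\dots$, see \cite{FT}. The dots stand for integrals of monomials with $2j$ factors, $2\le j\le s+1$, carrying $2s+2-2j$ derivatives in total. After integration by parts each factor carries at most $s-1$ derivatives.

Suppose that the functions entering such a monomial are $O(1)$ in $L^2$ and $O(\Lambda)$ in $H^s$, with $\Lambda\ge1$. The Gagliardo--Nirenberg inequality bounds their $l$-th derivatives in $L^{2j}$ by $C\Lambda^{(l+1/2-1/(2j))/s}$. By H\"older's inequality the integral is
\begin{equation}\label{GN}
O\big(\Lambda^{2-(j-1)/s}\big).
\end{equation}
In particular, bounds for $E_0$ and $E_s$ give a bound for the $H^s$ norm.

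Assume that $\|V\|_{H^1}\le m$ on $[1,T]$, and let $\Lambda=1+\|V\|_{H^6}$. The product estimates give $\|G\|_2\le C_m\ve/t$ and $\|G\|_{H^6}\le C_m\ve\Lambda/t$. Only $G$ contributes to the time derivative of $E_6(V)$. Applying (\ref{GN}) with one function equal to $tG/\ve$, we get
$$
\Big|\frac d{dt}E_6(V)\Big|\le C_m\frac\ve t\Lambda^2 .
$$
By (\ref{GN}), $E_6(V)$ plus a large constant is comparable to $\Lambda^2$. Hence $\Lambda\le C_mt^{C_m\ve}$.

Now we use (\ref{Z}) and (\ref{FY}). For $s\le4$ and $\ve$ small depending on $m$,
$$
\Big|\frac d{dt}E_s(Z)\Big|\le C(1+\|Z\|_{H^4})^9\|F\|_{H^4}\le C_m\ve^2t^{-3/2}.
$$
So for small $\ve$ each $E_s(Z)$ changes by at most 1 on $[1,T]$, and $\|Y\|_{H^4}\le1$. It follows that $\|V\|_{H^4}+\|Z\|_{H^4}\le C_0$ there, with $C_0$ independent of $m$ and $T$. Choosing $m=C_0+1$, we extend the bound to all $t$ by continuity. Then (\ref{FY}) with $s=2$ gives the bounds for $F$ and $Y$.

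Finally, (\ref{Z}) and integration by parts give
$$
\frac d{dt}\|x^2Z\|_2\le4\|xZ_x\|_2+\|x^2F\|_2,\qquad\|xZ_x\|_2^2\le\|x^2Z\|_2\|Z_{xx}\|_2+\|Z\|_2^2 .
$$
Thus $\|x^2Z\|_2\le Ct^2$. The bound for $\|xZ\|_1$ follows from the Cauchy--Schwarz inequality on $|x|\le t$ and on $|x|>t$.
\end{proof}

\section{Estimates for the scattering transform}

In this section we work with the potential $q$ of (\ref{ZS}), for which NLSE reads $iq_t+q_{xx}+2|q|^2q=0$. Put $\mu=e^{izx}\varphi$, $\nu=e^{-izx}\psi$ and $M=(\mu,\nu)$, so that $a=\det M$. For real $z=k$ put $b(k)=\psi^*\varphi$, where $*$ is the conjugate transpose. At an eigenvalue $z_j$ we have $\varphi=\gamma_j\psi$. With $\eta_j=\Im z_j$ and $x_j=\ln|\gamma_j|/(2\eta_j)$, this means
\begin{equation}\label{om}
\mu(x,z_j)=\omega_j(x)\nu(x,z_j),\qquad\omega_j=\gamma_je^{2iz_jx},\qquad|\omega_j|=e^{-2\eta_j(x-x_j)}.
\end{equation}
We use the following known results.

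\medskip\noindent{\bf(A)} \cite[Part I, Chapters I, II]{FT}. For $q\in\mathcal S$ the matrix $M$ is analytic in $\Im z>0$ and continuous up to $\R$. Also $M=I+O(1/z)$, $q=\lim_{z\to\infty}2izM_{12}$, $b\in\mathcal S$, and $|a|^2+|b|^2=1$ on $\R$. Any $b\in\mathcal S$ with $|b|<1$, together with finitely many distinct $z_j$ and nonzero $\gamma_j$, determines exactly one generic Schwartz potential. Pure multisolitons are those with $b=0$. Under NLSE, $a$ is constant, $\dot b=4ik^2b$ and $\dot\gamma_j=4iz_j^2\gamma_j$.

\medskip\noindent{\bf(B)} \cite[Lemma 2.7 and Theorem 3.1]{CP}. Let $1/2<s\le1$ and $\jb x^sq\in L^2$, and let $a$ have no zeros in $\Im z\ge0$. Then $\|\jb x^sq\|_2\le C\|b/a\|_{H^s}$, where $C$ depends only on $s$ and a bound for $\|b/a\|_\infty$. The $L^2$ solution of NLSE with datum $q$ is $O(|t|^{-1/2})$ in $L^\infty$ as $|t|\to\infty$.

\medskip
The equations for $\mu$ and $\nu$ have the matrices $\diag(0,2iz)+Q$ and $\diag(-2iz,0)+Q$. Since $Q^*=-Q$, the first flow is a contraction for increasing $x$, and the second for decreasing $x$. Both are unitary for real $z$. By Duhamel's formula and $a=\mu_1|_{x=+\infty}$, any two potentials satisfy
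\begin{equation}\label{Lip}
|\mu|,|\nu|\le1,\qquad|\tilde\mu-\mu|,\ |\tilde\nu-\nu|,\ |\tilde a-a|\le\|\tilde q-q\|_1\qquad(\Im z\ge0).
\end{equation}
Young's inequality, applied to $\mu_2=-\int_{-\infty}^xe^{2iz(x-y)}\bar q\mu_1dy$ and to its analogue for $\nu_1$, gives
\begin{equation}\label{off}
\|\mu_2(\cdot,z)\|_p,\ \|\nu_1(\cdot,z)\|_p\le\frac{\|q\|_p}{2\Im z},\qquad p=2,\infty .
\end{equation}

Fix $\kappa\in(0,1)$ and disjoint closed discs $D_1,\dots,D_N$ in $\Im z>0$. Let $\cK$ be the set of generic Schwartz potentials with $|a|\ge\kappa$ on $\R$ and with exactly $N$ eigenvalues, $z_j\in D_j$. For $q\in\cK$ the maximum principle gives
\begin{equation}\label{a0}
\kappa\le|a^\circ(z)|\le1,\qquad a^\circ(z)=a(z)\prod_j\frac{z-\bar z_j}{z-z_j}.
\end{equation}
In particular $|a(z)|\ge|z-z_j|/C$ on $D_j$, and $|a'(z_j)|\ge1/C$.

\begin{lemma}\label{L3}
Let $q\in\cK$, and let $\delta$ denote the derivative in the direction $\delta q=h\in\mathcal S$. Then
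\begin{gather*}
\|\jb k\,\delta b\|_2\le C\|h\|_X,\qquad\|\pt_k\delta b\|_2\le C(1+\|xq\|_1)\|h\|_X,\\
|\delta z_j|\le C\jb{x_j}^{-2}\|h\|_X,\qquad|\delta\ln\gamma_j|\le C\|h\|_X .
\end{gather*}
The constant depends only on $\kappa$, the discs and a bound for $\|q\|_2$.
\end{lemma}

\begin{proof}
Integrate $\pt_x\det(\tilde\varphi,\psi)$ and $\pt_x(\psi^*\tilde\varphi)$ over $\R$, where $\tilde\varphi$ belongs to a nearby potential. This yields the classical formulas \cite{Kaup}
\begin{equation}\label{var}
\delta a=\int(h\mu_2\nu_2+\bar h\mu_1\nu_1)dx,\qquad\delta b[h]=\int(h\bar\psi_1\varphi_2-\bar h\bar\psi_2\varphi_1)dx .
\end{equation}

\emph{Continuous spectrum.} By (\ref{off}), $|1-\mu_1(x,i\eta)|\le\|q\|_2^2/(2\eta)$. The function $\Re(1-\mu_1)$ is bounded, harmonic and nonnegative. Poisson's formula at $z=i\eta$, $\eta\to\infty$, gives $\int\Re(1-\mu_1)dk\le\frac\pi2\|q\|_2^2$. On $\R$ we have $|\varphi_2|^2=1-|\mu_1|^2\le2\Re(1-\mu_1)$. The same argument applies to $\psi_1$. Hence $\Delta=\bar\psi_2\varphi_2-\bar\psi_1\varphi_1$ satisfies $|\Delta|\le1$ and $\|\Delta(x,\cdot)\|_{L^2(dk)}\le2\sqrt\pi\|q\|_2$.

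By (\ref{ZS}),
$$
(\bar\psi_1\varphi_2)_x=2ik\bar\psi_1\varphi_2+\bar q\Delta,\qquad(\bar\psi_2\varphi_1)_x=-2ik\bar\psi_2\varphi_1+q\Delta .
$$
Integration by parts then gives
\begin{equation}\label{ibp}
2ik\,\delta b[h]=i\,\delta b[ih']-2\int\Re(h\bar q)\,\Delta\,dx .
\end{equation}
The last term is $O(\|h\|_X)$ in $L^2(dk)$. Formulas (\ref{var}) and (\ref{ibp}), applied to $ih'$, show that $|\delta b[ih']|\le C\jb k^{-1}\|h\|_X$. Together with $|\delta b[h]|\le\|h\|_1$ this proves the first estimate.

The vector $\diag(e^{ikx},e^{-ikx})\varphi$ solves (\ref{ZS}) with $z=0$ and potential $qe^{2ikx}$. So (\ref{Lip}) gives $|\pt_k\varphi(x,k)|\le|x|+2\|yq(y)\|_1$, and likewise for $\psi$. Differentiate (\ref{var}) for $|k|\le1$ and (\ref{ibp}) for $|k|>1$. We obtain $|\pt_k\delta b|\le C\jb k^{-1}(1+\|xq\|_1)\|h\|_X$, which gives the second estimate.

\emph{Discrete spectrum.} By (\ref{om}) and (\ref{Lip}), $|\mu||\nu|\le e^{-2\eta_j|x-x_j|}$ at $z=z_j$. The third estimate follows from (\ref{var}) and $\delta z_j=-\delta a(z_j)/a'(z_j)$.

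Cauchy's estimate gives $|\mu_z|,|\nu_z|\le1/\Im z$, so $|a'(z_j)|\le(|\mu|+|\nu|)/\eta_j$ for every $x$. At $x=x_j$ we therefore have $|\mu|=|\nu|\ge1/C$. Vary the first identity in (\ref{om}) at fixed $x$, and then put $x=x_j$. This gives
$$
|\delta\ln\gamma_j+2ix_j\,\delta z_j|\le C(\|h\|_1+|\delta z_j|),
$$
and the fourth estimate follows from the third.
\end{proof}

For the inverse transform we need bounds that do not depend on $\gamma_j$ or on the oscillation of $b$. We use the Blaschke--Potapov factorization of the dressing method \cite{FT}. Lipschitz bounds for a related factorization, in a discrete setting without eigenvalues, appear in \cite{ABOT}. Part (b) below follows the idea, used in \cite{CP}, of adding solitons to decaying radiation.

Identify $\omega\in\mathbb C\cup\{\infty\}$ with the line through $(1,-\omega)^T$ in $\mathbb{CP}^1$. Let $\dist$ be the spherical distance, whose line element is
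\begin{equation}\label{sph}
\frac{2|d\omega|}{1+|\omega|^2}=\frac{|d\ln\omega|}{\cosh\ln|\omega|}.
\end{equation}
For $q\in\cK$, let $q^\circ$ be the Schwartz potential with the same $b$ and no eigenvalues.

\begin{lemma}\label{L4}
Let $q,\tilde q\in\cK$. The following hold with $C$ depending only on $\kappa$ and the discs.

{\rm(a)} $\|\tilde q^\circ-q^\circ\|_\infty\le C\|\tilde b-b\|_1$, and for every $x$
$$
|\tilde q(x)-q(x)|\le C\Big(\|\tilde b-b\|_1+\sum_j|\tilde z_j-z_j|+\sum_j\dist\big(\tilde\omega_j(x),\omega_j(x)\big)\Big).
$$

{\rm(b)} For any $\zeta_j\in D_j$ there is a pure multisoliton potential $\hat q$ with eigenvalues $\zeta_j$ such that $\|q-\hat q\|_\infty\le C\big(\|q^\circ\|_\infty+\sum_j|\zeta_j-z_j|\big)$.
\end{lemma}

\begin{proof}
Fix $x$. Let
$$
B_j(z)=I-\Pi_j+\frac{z-z_j}{z-\bar z_j}\Pi_j,
$$
where $\Pi_j$ is the rank one orthogonal projection that annihilates the range of $(B_{j-1}^{-1}\cdots B_1^{-1}M)(z_j)$. Put $B=B_1\cdots B_N$ and $M^\circ=B^{-1}M$. Then $M^\circ$ is analytic in $\Im z>0$, and $\det M^\circ=a^\circ$. On $\R$ the matrix $B$ is unitary, so
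\begin{equation}\label{gram}
M^{\circ*}M^\circ=M^*M=\begin{pmatrix}1&\bar be^{-2ikx}\\be^{2ikx}&1\end{pmatrix}.
\end{equation}
By the maximum principle and (\ref{a0}), $\|M^\circ\|\le\sqrt2$ and $\|(M^\circ)^{-1}\|\le\sqrt2/\kappa$ in $\Im z\ge0$.

Let $\Theta=\tilde M^\circ(M^\circ)^{-1}$. On $\R$,
$$
\Theta-(\Theta^*)^{-1}=(\tilde M^{\circ*})^{-1}\big(\tilde M^{\circ*}\tilde M^\circ-M^{\circ*}M^\circ\big)(M^\circ)^{-1}.
$$
By (\ref{gram}) this difference has norm at most $2\kappa^{-2}|\tilde b-b|$. The function $\Theta(z)$ is analytic above $\R$, the function $(\Theta(\bar z)^*)^{-1}$ is analytic below $\R$, and both are $I+O(1/z)$. So $\Theta-I$ is the Cauchy integral of the difference, and
\begin{equation}\label{M0}
\|\tilde M^\circ(z)-M^\circ(z)\|\le\frac{C\|\tilde b-b\|_1}{\Im z}.
\end{equation}
This argument does not require equal numbers of eigenvalues. Applied to the pair $q,q^\circ$, it shows that $M^\circ$ is the Jost matrix of $q^\circ$. Multiplying (\ref{M0}) by $|z|$ and letting $z\to i\infty$ gives the first claim of (a).

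By (\ref{om}), the kernel of $B(z_j)$ is the line $\ell_j$ through $M^\circ(z_j)(1,-\omega_j)^T$. These lines determine $\Pi_N,\dots,\Pi_1$ in turn, because the range of $\Pi_j$ is $B_{j+1}(z_j)\cdots B_N(z_j)\ell_j$. Expanding $M=BM^\circ$ at infinity, we find
\begin{equation}\label{dress}
q(x)=q^\circ(x)+\sigma(z_1,\dots,z_N;\ell_1,\dots,\ell_N),\qquad\sigma=4\sum_j\eta_j(\Pi_j)_{12}.
\end{equation}
The function $\sigma$ is smooth on the compact set $D_1\times\dots\times D_N\times(\mathbb{CP}^1)^N$, hence Lipschitz. By (\ref{M0}) and Cauchy's estimate,
$$
\|\tilde M^\circ(\tilde z_j)-M^\circ(z_j)\|\le C(\|\tilde b-b\|_1+|\tilde z_j-z_j|).
$$
Bounded matrices with bounded inverses act on $\mathbb{CP}^1$ in a uniformly Lipschitz way. This proves (a).

For (b), let $\rho=\|q^\circ\|_\infty$. Since $\sigma$ is bounded, we may assume that $\rho$ is small. By (\ref{off}) the off-diagonal entries of $M^\circ(x,z_j)$ are $O(\rho)$. By (\ref{Lip}) and (\ref{a0}) the diagonal entries have moduli in $[\kappa/2,1]$, and by (\ref{ZS}) their $x$-derivatives are $O(\rho^2)$. Let $\lambda_j(x)=M^\circ_{22}/M^\circ_{11}$ at $z=z_j$. Then $\dist(\ell_j,\lambda_j\omega_j)\le C\rho$. Put
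$$
\hat\omega_j(x)=\lambda_j(x_j)\,\omega_j(x_j)\,e^{2i\zeta_j(x-x_j)}.
$$
Choose continuous logarithms of $\lambda_j\omega_j$ and $\hat\omega_j$ that agree at $x_j$. They differ by at most $C(\rho^2+|\zeta_j-z_j|)|x-x_j|$. On the segment joining them, the real part has modulus at least $|x-x_j|/C-C$. By (\ref{sph}), $\dist(\lambda_j\omega_j,\hat\omega_j)\le C(\rho^2+|\zeta_j-z_j|)$ uniformly in $x$.

The multisoliton $\hat q$ with data $\zeta_j,\hat\omega_j$ has $\hat q^\circ=0$ and $\hat M^\circ=I$. Comparing (\ref{dress}) for $q$ and $\hat q$ proves (b).
\end{proof}

\section{Justification of the asymptotics for all times}

By (\ref{Z}), the time derivative of $q=Z/\sqrt2$ is the NLSE vector field plus $h=-iF/\sqrt2$. By Lemma \ref{L2}, $\|h\|_X\le C\ve^2t^{-2}$.

\begin{proof}[Proof of Theorem \ref{T2}]
(a) By (A) and (\ref{Lip}), $|\pt_ta(z;Z(t))|\le\|h\|_1\le C\ve^2t^{-2}$ for $\Im z\ge0$. Also $|\frac d{dt}\|Z\|_2|\le\|F\|_2\le C\ve^2t^{-2}$. In $L^1\cap L^2$ we have $Z(1)-u_+(1)=O(\ve^2)$ and $U-Z=O(\ve/t)$. Integrating in time and using (\ref{Lip}) gives the claims about $a$ and $\|U\|_2$. The $H^4$ bound is contained in Theorem \ref{T1} and Lemma \ref{L2}.

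(b) Choose the discs $D_j$ centred at the eigenvalues of $p_+$. Choose $\kappa$ so that $|a(z;p_+)|\ge2\kappa$ in the closed half-plane outside their interiors. For small $\ve$, the function $a_+$ and the functions $a$ of $u_+(0)$, $U(t)$ and $Z(t)$ differ from $a(\cdot\,;p_+)$ by less than $\kappa$. By Rouch\'e's theorem each has one simple zero in each disc and no other zeros. The bound $C\ve^2$ follows from (a) and (\ref{a0}).

(c) We now know that $q(t)\in\cK$ for all $t\ge1$. Let $b,z_j,\gamma_j$ be its data, and let $\beta(t)=e^{-4ik^2t}b(k,t)$. Then $\dot\beta=e^{-4ik^2t}\delta b[h]$. Lemmas \ref{L2} and \ref{L3} give
\begin{gather}
\|\dot\beta\|_1+\|\dot\beta\|_2\le C\ve^2t^{-2},\qquad\|\pt_k\dot\beta\|_2\le C\ve^2t^{-1/2},\label{beta}\\
|\dot z_j|\le C\ve^2t^{-2}\jb{x_j}^{-2},\qquad|\dot\gamma_j/\gamma_j-4iz_j^2|\le C\ve^2t^{-2}.\label{disc}
\end{gather}
By interpolation $\|\dot\beta\|_{H^{3/5}}\le C\ve^2t^{-11/10}$, which is integrable. Hence $\beta(t)$ is bounded in $H^{3/5}$.

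Let $\varrho_T(t)$ be the Schwartz solution of NLSE without eigenvalues whose coefficient $b$ is $\beta(T)e^{4ik^2t}$. Its function $a$ is
$$
\exp\Big(\frac1{2\pi i}\int\frac{\ln(1-|\beta(T)|^2)}{k-z}\,dk\Big).
$$
Here $|\beta|^2\le1-\kappa^2$, the space $H^{3/5}$ is an algebra, and the Cauchy projection is bounded on it. So the ratio $b/a$ of $\varrho_T(0)$ is bounded in $H^{3/5}$ uniformly in $T$. By (B), $\jb x^{3/5}\varrho_T(0)$ is bounded in $L^2$.

By Lemma \ref{L4}(a) and (\ref{beta}), $\varrho_T$ converges uniformly in $(x,t)$ to a function $\varrho$, with $|\varrho_T-\varrho|\le C\ve^2/T$. The weighted bound shows that $\jb x^{3/5}\varrho(0)\in L^2$ and that $\varrho_T(0)\to\varrho(0)$ in $L^1\cap L^2$. The flow of NLSE is continuous in $L^2$ \cite{Caz}, so $\varrho$ is the $L^2$ solution with datum $\varrho(0)$. By (\ref{Lip}) and (\ref{a0}) this datum has $|a|\ge\kappa$ in $\Im z\ge0$. Thus (B) applies to $\varrho$.

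Since $q^\circ(t)=\varrho_t(t)$, we conclude that $\|q^\circ(t)\|_\infty\le C_\ve t^{-1/2}$. It remains to apply Lemma \ref{L4}(b) with $\zeta_j=z_j^+$, and to use $|z_j(t)-z_j^+|\le C\ve^2/t$ and $\|U-Z\|_\infty\le C\ve/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As $\ve\to0$, $Z(1)$ converges in $L^1$ to a generic profile, so $|x_j(1)|\le C$. From (\ref{disc}) and the definition of $x_j$,
\begin{equation}\label{xj}
\dot x_j=-4\Re z_j^++O(\ve^2/t),\qquad|x_j(t)|\le Ct .
\end{equation}
Let $v^T$ be the solution of NLSE with $v^T(T)=Z(T)$. Then $v^T(t)/\sqrt2$ belongs to $\cK$. Its data are $\beta(T)e^{4ik^2t}$, $z_j(T)$ and
$$
\omega_j=\gamma_j(T)\exp\big(4iz_j(T)^2(t-T)+2iz_j(T)x\big).
$$
We differentiate in $T$ at fixed $x$ and $t$, with $0\le t\le T$:
$$
\pt_T\ln\omega_j=(\dot\gamma_j/\gamma_j-4iz_j^2)+\big(8iz_j(t-T)+2ix\big)\dot z_j .
$$
We have $\ln|\omega_j|=-2\eta_j(x-y)$, where $y=x_j(T)-4(t-T)\Re z_j(T)$ and $|y|\le CT$. Hence $|x|/\cosh\ln|\omega_j|\le CT$ for all $x$. By (\ref{sph}) and (\ref{disc}), the spherical speed of $\omega_j$ is at most $C\ve^2(T^{-2}+T^{-1}\jb{x_j(T)}^{-2})$. Lemma \ref{L4}(a) now gives, for $1\le T\le T'$ and $0\le t\le T$,
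\begin{equation}\label{cauchy}
\|v^{T'}(t)-v^T(t)\|_\infty\le C\ve^2\int_T^{T'}\Big(\frac1{r^2}+\sum_j\frac1{r\jb{x_j(r)}^2}\Big)dr .
\end{equation}
By Lemma \ref{L2} and the Lipschitz continuity of the flow in $H^1$ on bounded time intervals, we also have
\begin{equation}\label{ends}
\|v^t(t)-(U-W)(t)\|_\infty\le C\ve^3t^{-2},\qquad\|v^1(0)-u_+(0)\|_\infty\le C\ve^2 .
\end{equation}
The integral in (\ref{cauchy}) is at most $C\ln(T'/T)$. With (\ref{ends}) this proves (a), with $v_+^T=v^T$.

Let $\xi>0$. For $r\ge1/\xi$, (\ref{xj}) shows that $x_j$ is monotone with $|\dot x_j|\ge2\xi$. Taking $x_j$ as the variable of integration, we get
$$
\int_T^\infty\frac{dr}{r\jb{x_j(r)}^2}\le\frac\pi{2\xi T}\qquad(T\ge1/\xi).
$$
For $T<1/\xi$ this integral is at most $\ln\frac1{\xi T}+\frac\pi2$. In both cases the right side of (\ref{cauchy}) is at most $C\ve^2\ln(1+\frac1{\xi T})$.

Thus $v^T$ converges to a limit $v_+$, uniformly in $x$ and locally uniformly in $t\ge0$. By the conservation laws and Lemma \ref{L2}, $v^T(t)$ is bounded in $H^4$ uniformly in $t$ and $T$. So $v_+$ is bounded in $H^4$ and solves NLSE, and it is therefore continuous in $H^2$. The two $L^\infty$ estimates of (b) follow from (\ref{cauchy}) and (\ref{ends}).

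It remains to prove convergence in $H^1$. Let $m_\infty=\lim\|Z(t)\|_2$. By Fatou's lemma $\|v_+(t)\|_2\le m_\infty$. On $I_t=\{|x|\le t^{3/2}\}$ we have $\|Z-v_+\|_{L^2(I_t)}\le C_\ve t^{-1/4}$. By Lemma \ref{L2}, $\|Z\|_{L^2(\R\setminus I_t)}\le C/t$. Hence $\|v_+\|_{L^2(I_t)}\to m_\infty$, which forces $\|v_+\|_{L^2(\R\setminus I_t)}\to0$. So $Z-v_+\to0$ in $L^2$, and in $H^1$ by interpolation with the $H^4$ bounds. Finally $\|U-Z\|_{H^1}\le C\ve/t$.
\end{proof}

\section{Examples}

In both examples the answer comes from the third term of (\ref{conn}).

\medskip\noindent{\bf Annihilation of a soliton.}
Let $u_-(0)=S=2\sqrt2\,\eta\sech2\eta x$ and $f=-S/c$. This is the case simulated in \cite{KG}. Here $p_+=0$ is generic and has no eigenvalues. By Theorem \ref{T2} no soliton reappears at any $t\ge1$, and $\|U(t)\|_\infty\le C_\ve t^{-1/2}$.

Some radiation remains, however. By (\ref{conn}),
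$$
u_+(0)=\frac{e^{-i\pi/4}}{2\sqrt\pi}\,\ve S^3+O\Big(\ve^2\ln\frac1\ve\Big).
$$
Since $\int S^2dx=8\eta$ and $\int S^6dx=4096\eta^5/15$, the surviving fraction of the mass is
$$
\lim_{t\to+\infty}\frac{\|U(t)\|_2^2}{\|S\|_2^2}=\frac{128}{15\pi}\,\eta^4\ve^2+O\Big(\ve^3\ln\frac1\ve\Big).
$$

\noindent{\bf Birth of a soliton at the threshold.}
Let $u_-=0$ and $cf=2^{-1/2}\sech x$. The potential of $p_+$ is $q=\frac12\sech x$. By \cite{SY},
$$
a(z;p_+)=\frac{\Gamma(\frac12-iz)^2}{\Gamma(1-iz)\Gamma(-iz)}=-i\pi z+O(z^2).
$$
Its only zero in $\Im z\ge0$ is $z=0$. The leading-order formula therefore cannot decide whether an eigenvalue appears.

The third term of (\ref{conn}) adds $h=\ve e^{-i\pi/4}\sech^3x/(8\sqrt\pi)$ to $q$. At $z=0$ we have $\mu=(\cos\chi,-\sin\chi)^T$ and $\nu=(-\cos\chi,\sin\chi)^T$, where $\chi=\int_{-\infty}^xq$. Since $h$ is even and $\chi(-x)=\pi/2-\chi(x)$, formula (\ref{var}) gives
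$$
\delta a(0)=-\Re\int h\,dx=-\frac{\pi\ve}{16\sqrt{2\pi}}.
$$
By Theorem \ref{T2}(a) and (\ref{Lip}), all zeros of $a(\cdot\,;U(t))$ lie in a half-disc $|z|<C\ve$. On its closure,
$$
a(z;U(t))=-i\pi(z-z_*)+o(\ve)+O(\ve/t),\qquad z_*=\frac{i\ve}{16\sqrt{2\pi}}.
$$
By Rouch\'e's theorem there is $t_*$, independent of $\ve$, such that $U(t)$ has exactly one eigenvalue for all $t\ge t_*$. Its limit is $z_*+o(\ve)$.

\section{Summary}

Formula (\ref{conn}) describes the passage through the resonance with a proved error $O(\ve^2)$. It determines the final mass and, for generic data, the final eigenvalues to the same accuracy. For such data the solution resolves into the predicted number of solitons and a remainder of size $O(|t|^{-1/2})$. Any generic Schwartz profile $p_+$ can be produced by the force $f=(p_+-p_-)/c$, and its solitons persist for all later times.

Two cases remain open. For nongeneric data we control the function $a$ but do not prove resolution into solitons. When a soliton comes to rest, Theorems \ref{T2} and \ref{T3}(a) apply, but we do not know whether the solution converges to a single solution of NLSE.

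\end{document}
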